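\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\CZ{\mathcal{C}_{\varepsilon^{\mathbb{Z}}}}
\def\cZ{\mathcal{Z}}
\def\tZ{\widetilde{\mathcal{Z}}}
\def\tR{\widetilde{R}}
\def\cB{\mathcal{B}}
\def\hy{\hat{y}}
\def\dd{\mathfrak{d}}
\def\sR{\mathsf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Frac}{Frac}

\title{Generalised cluster structures for quantum loop algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
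\maketitle

\begin{abstract}
Let $\CZ$ be Gleitz's tensor category of representations of the restricted quantum loop algebra $U_\varepsilon^{\mathrm{res}}(L\mathfrak g)$, where $\varepsilon^2$ has order $l\ge2$. For $\mathfrak g=\mathfrak{sl}_k$ and all $k$ and $l$, we prove that its Grothendieck ring is an upper generalised cluster algebra of rank $(k-1)(l-1)$, and that every cluster monomial is the class of a simple module. This proves a conjecture of Fraser and the remaining part of a conjecture of Gleitz. In types $D$ and $E$, we prove that there is no generalised cluster structure over the ring of Frobenius pullbacks, for any $l$.
\end{abstract}

\section{Introduction}

Generalised cluster algebras were defined by Chekhov and Shapiro \cite{CS}. Their exchange relations have the form
\[
xx'=v^d+\lambda_1uv^{d-1}+\dots+\lambda_{d-1}u^{d-1}v+u^d,
\]
where $u$ and $v$ are monomials in the other variables of a cluster.

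Following the work of Hernandez and Leclerc \cite{HL} for generic $q$, Gleitz \cite{G} found such relations in the Grothendieck ring $R$ of a category $\CZ$ of $U_\varepsilon^{\mathrm{res}}(L\mathfrak g)$-modules. The coefficients $\lambda_s$ are classes of Frobenius pullbacks. She proved that $R$ is a generalised cluster algebra whose cluster monomials are simple classes when $\mathfrak g=\mathfrak{sl}_2$, and when $\mathfrak g=\mathfrak{sl}_3$ and the order $l$ of $\varepsilon^2$ is $2$. These algebras are of finite type. She conjectured the same statement for $\mathfrak{sl}_3$ and all $l$.

Fraser \cite[Conjecture 8.8]{Fr} conjectured that, for $\mathfrak{sl}_k$ with arbitrary $k$ and $l$, the ring $R$ is an upper generalised cluster algebra in which every cluster monomial is a simple class. Recently An, Li and Luo \cite{ALL} proved the first part of Gleitz's conjecture, namely the ring isomorphism for $k=3$, and obtained the real Kirillov--Reshetikhin modules by mutations. They also explain why the upper algebra is needed for $k=4$.

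We prove Fraser's conjecture for all $k$ and $l$ (Theorem \ref{main}), and deduce the second part of Gleitz's conjecture (Corollary \ref{corA2}). We then show that the result cannot be extended to any other simply-laced type. In types $D$ and $E$, the fraction field of $R$ is not even purely transcendental over the subfield generated by the Frobenius pullbacks (Theorem \ref{DE}).

Our initial seed is not new. Up to conventions, it is the one attached to periodic band matrices by Gekhtman, Shapiro and Vainshtein \cite{GSV} and to cyclic symmetry loci by Fraser; we prove all the properties of it that we use. In Section \ref{rep} we carry the $R$-matrix method of Kang, Kashiwara, Kim and Oh \cite{KKKO1,KKKO2} over to roots of unity. As in Kashiwara and Kim \cite{KK}, it shows that the Laurent expansion of a simple class has two extreme terms. The main new step is Proposition \ref{mutation}. It combines this fact with unique factorisation to show that simplicity survives a mutation of any degree. The idea of confining an element between its two extreme terms is due to Qin \cite{Q}. Theorem \ref{DE} rests on the Miura transformation of Francone and Leclerc \cite{FL} and on a lattice-theoretic obstruction from \cite{CKPR}.

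\section{Cluster algebras}

\subsection{Generalised cluster algebras}\label{gca}

Fix $k,l\ge2$ and let $\cZ=\Z[\lambda_1,\dots,\lambda_{k-1}]$. A \emph{seed} of rank $n$ consists of
\begin{itemize}
\item a \emph{cluster} $(x_1,\dots,x_n)$, algebraically independent over $\cZ$;
\item Laurent monomials $\hy_j=\prod_ix_i^{\beta_{ij}}$, with $(\beta_{ij})$ skew-symmetric;
\item polynomials $P_j\in\cZ[t]$ of degree $d_j\ge1$, with extreme coefficients $1$.
\end{itemize}
Let $v_j$ be the denominator of $\hy_j$ and put $\theta_j=v_j^{d_j}P_j(\hy_j)$.

\begin{definition}\label{mut}
The \emph{mutation} $\mu_p$ replaces $x_p$, $\hy_p$ and $P_p(t)$ by $x'_p=\theta_p/x_p$, $\hy_p^{-1}$ and $t^{d_p}P_p(1/t)$. If $\beta_{pj}\ne0$, exactly one term $w_j$ of $\theta_p$ does not involve $x_j$, and we substitute $w_j/x'_p$ for $x_p$ in $\hy_j$. All other data are unchanged.
\end{definition}

This is the rule of \cite{CS,G} for the exchange matrix $(\beta_{ij}d_j)$. The \emph{generalised cluster algebra} is the $\cZ$-algebra generated by all clusters obtained by iterated mutation. The \emph{upper} generalised cluster algebra is the intersection of the rings $\cZ[x_1^{\pm1},\dots,x_n^{\pm1}]$ over all these clusters.

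\subsection{A generalised cluster algebra of rank $(k-1)(l-1)$}

\begin{definition}\label{seed}
Let $n=(k-1)(l-1)$. With the conventions $x_m=1$ for $m\le0$, $x_m=x_n$ for $m>n$, and $\lambda_0=\lambda_k=1$, put
\begin{align}
\hy_m&=\frac{x_{m-1}\,x_{m-l+1}\,x_{m+l}}{x_{m+1}\,x_{m+l-1}\,x_{m-l}}, & P_m&=1+t\qquad(1\le m<n),\label{ym}\\
\hy_n&=\frac{x_{n-1}}{x_{n-l}}, & P_n&=\sum_{s=0}^k\lambda_st^s.\label{yn}
\end{align}
We denote by $\mathcal U_{k,l}$ the upper generalised cluster algebra of this seed.
\end{definition}

For $k=2$ this is the seed of type $C_{l-1}$ used in \cite{G}.

\section{Representations of quantum affine algebras}\label{rep}

\subsection{The category $\CZ$}

As in \cite{G}, let $\varepsilon=e^{i\pi/l}$ for even $l$ and $\varepsilon=e^{2i\pi/l}$ for odd $l$. Let $\mathfrak g$ be simple and simply-laced, and let $i\mapsto\xi_i\in\{0,1\}$ be a bipartition of its Dynkin diagram. Simple finite-dimensional type 1 modules $L(m)$ over $U=U_\varepsilon^{\mathrm{res}}(L\mathfrak g)$ are indexed by dominant monomials $m$ in variables $Y_{i,a}$. The category $\CZ$ consists of the modules whose composition factors involve only the variables $Y_{i,\varepsilon^{2a+\xi_i}}$, $a\in\Z$.

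Its Grothendieck ring $R$ is a polynomial ring, generated by the specialisations of the fundamental modules. The $\varepsilon$-character $\chi_\varepsilon$ is an injective ring homomorphism, compatible with specialisation \cite{FM1}. Put $\mathbf Y_i=\prod_{a=0}^{l-1}Y_{i,\varepsilon^{2a+\xi_i}}$. A dominant monomial is \emph{$l$-acyclic} if no $\mathbf Y_i$ divides it.

\begin{theorem}[\cite{CP,FM1}]\label{steinberg}
Let $\mu=\sum\mu_i\varpi_i$ be a dominant weight and $\mathbf Y^\mu=\prod\mathbf Y_i^{\mu_i}$. The $\varepsilon$-character of the Frobenius pullback $L(\mathbf Y^\mu)$ is the irreducible character of $\mathfrak g$ of highest weight $\mu$, evaluated at $e^{\varpi_i}=\mathbf Y_i$. If $m$ is $l$-acyclic, then $L(m\mathbf Y^\mu)\cong L(m)\otimes L(\mathbf Y^\mu)$.
\end{theorem}

A simple module $M$ is \emph{real} if $M\otimes M$ is simple. Since $L(\mathbf Y^\mu)$ is not real for $\mu\neq0$, a real module has an $l$-acyclic highest monomial. Hence
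\begin{equation}\label{realfr}
M\text{ real}\ \Longrightarrow\ M\otimes L(\mathbf Y^\mu)\text{ simple for all }\mu.
\end{equation}

\subsection{Polynomial modules}

Until Section \ref{secDE}, we take $\mathfrak g=\mathfrak{sl}_k$ and $\xi_i\equiv i-1 \pmod 2$. In order to normalise $R$-matrices coherently, we pass to $\mathfrak{gl}_k$.

Introduce variables $X_{i,a}$ for $1\le i\le k$ and $a\in\Z/l\Z$, and put
\begin{gather*}
C_{i,a}=X_{i,a}X_{i-1,a+1}\cdots X_{1,a+i-1},\qquad D_a=C_{k,a},\\
A_{i,a}=X_{i,a}/X_{i+1,a},\qquad \Theta_i=\textstyle\prod_aX_{i,a}.
\end{gather*}
A Laurent monomial $m$ can be written uniquely as $\prod C_{i,a}^{\nu_{i,a}(m)}$. For $i<k$, the integer $\nu_{i,a}$ is the exponent of $X_{i,a}$ minus that of $X_{i+1,a-1}$. We call $m$ \emph{dominant} if $\nu_{i,a}(m)\ge0$ for all $i<k$ and all $a$. Restriction to $\mathfrak{sl}_k$ is given by $C_{i,a}\mapsto Y_{i,\varepsilon^{2a+i-1}}$ and $D_a\mapsto1$. The \emph{content} is the $\Z^l$-grading in which $X_{i,a}$ has degree $\mathbf e_a$. We put $\delta=\sum_a\mathbf e_a$.

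We use the following facts for generic $q$, where the labels $a$ are integers; see \cite{DF} and \cite[\S\S2--4]{FM2}.
\begin{itemize}
\item The Hopf algebra $U_q(L\mathfrak{gl}_k)$ contains $U_q(L\mathfrak{sl}_k)$ and the coefficients of a $k\times k$ matrix $T(z)$ of power series, with $\Delta T_{ij}=\sum_pT_{ip}\otimes T_{pj}$.
\item Let $V(w)$ be the vector representation, with basis $v_1,\dots,v_k$, and let $\kappa(z)=(q^{-1}z-q)/(z-1)$. Then $T(z)$ acts on $V(w)$ by a rational function, and
\[
\check R(z/w)=\kappa(z/w)^{-1}\,T(z)\circ\mathrm{flip}:\ V(w)\otimes V(z)\to V(z)\otimes V(w)
\]
is the trigonometric $R$-matrix. It is an intertwiner, it specialises at $q=\varepsilon$, and $\check R(z)\check R(1/z)=1$.
\item The coefficients of $T_{11}(z)$ lie in the commutative subalgebra that defines $q$-characters. Each factor $X_{1,a}$ of a monomial contributes $\kappa(zq^{-2a})$ to the eigenvalue of $T_{11}(z)$, and the other factors contribute $1$.
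\item Label the boxes of a Young diagram by integers that increase by one along rows and decrease by one down columns. The corresponding evaluation module is a subquotient of a tensor product of modules $V(q^{2a})$. Its $q$-character is the sum, over semistandard tableaux with entries at most $k$, of the products $\prod X_{\text{entry},\text{label}}$.
\end{itemize}

Let $\widetilde U$ be the specialisation at $\varepsilon$ of the Hopf $\C[q^{\pm1}]$-algebra generated by $U_q^{\mathrm{res}}(L\mathfrak{sl}_k)$, the coefficients of $T(z)$ and the $T_{ii}(0)^{-1}$. Put $V_a=V(\varepsilon^{2a})$ and $V_{\mathbf a}=V_{a_1}\otimes\dots\otimes V_{a_r}$. A \emph{polynomial module} of degree $r$ is a $\widetilde U$-subquotient of some $V_{\mathbf a}$. The degree is part of the data.

On such a module, a joint eigenvalue of $T_{11}(z)$ and the loop Cartan generators of $U$ is the specialisation of a generic one. So it comes from a monomial of degree $r$ and content $\sum\mathbf e_{a_i}$. This monomial is determined by the eigenvalue and by $r$. Indeed, two candidates differ by a Laurent monomial in the $D_a$. The eigenvalue of $T_{11}(z)$ forces this to be a power of $\prod_aD_a$, and the degree forces it to be $1$. Thus a nonzero polynomial module has a content, and a character $\chi$ that lifts $\chi_\varepsilon$.

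The next lemma is close to results of \cite[\S\S7--9]{FM2}. We give a proof in our setting.

\begin{lemma}\label{restriction}
A simple polynomial module is simple over $U$, and is determined by its highest monomial. If this monomial is $\Theta_1^{\mu_1}\cdots\Theta_k^{\mu_k}$, the character is the Schur polynomial $s_\mu(\Theta_1,\dots,\Theta_k)$.
\end{lemma}

\begin{proof}
Let $z\in\C^*$ not be a root of unity, and let $M,N\in\CZ$. By duality,
\[
\Hom_U(V(z)\otimes M,V(z)\otimes N)=\Hom_U(V(z)^*\otimes V(z),N\otimes M^*).
\]
The two modules on the right share no nontrivial composition factor. So a map between them has image of weight zero, and factors through the evaluation map. Therefore the left side equals $1\otimes\Hom_U(M,N)$.

It follows, by induction on the weight of $m$, that $V(z)\otimes L(m)$ is simple for $L(m)\in\CZ$. Indeed, a simple submodule or quotient has highest monomial $Y_{1,z}m'$, with $m'$ a dominant monomial of $\chi_\varepsilon(L(m))$. If $m'\ne m$, it is $V(z)\otimes L(m')$ by induction, which contradicts the formula for $\Hom$. So $m'=m$, and $L(Y_{1,z}m)$ occurs only once. The same holds for the other order of the factors. Thus for simple $S\in\CZ$ there is an isomorphism $\sigma:S\otimes V(z)\to V(z)\otimes S$, unique up to a scalar.

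Now let $M$ be a simple polynomial module and $S$ a simple $U$-submodule. The formula for $\Hom$ gives an operator $\rho(z)$ on $\Hom_U(S,M)$ such that
\[
T(z)\circ\mathrm{flip}\circ(f\otimes1)=(1\otimes\rho(z)f)\circ\sigma.
\]
On highest weight vectors, $\rho(z)$ is proportional to $T_{11}(z)$. So the $\rho(z)$ commute and have a common eigenvector $f$. The image of $f$ is stable under $T(z)$, hence equals $M$. Moreover $T(z)\circ\mathrm{flip}$ is then a multiple of $\sigma$, so it is determined by the highest eigenvalue of $T_{11}(z)$. This proves the first assertion.

Suppose the highest monomial of $M$ is $\Theta^\mu$. By Theorem \ref{steinberg}, $M\otimes V_a$ is simple. Hence the leading coefficient of $T(z)$ at $z=\varepsilon^{2a}$ is invertible, and is nonzero on the highest weight line. The highest eigenvalue of $T_{11}(z)$ is constant, so $T(z)$ has no pole. All eigenvalues of $T_{11}(z)$ are therefore constant. By Theorem \ref{steinberg}, all monomials of $\chi(M)$ are then monomials in the $\Theta_i$, and $\chi(M)=s_\mu$.
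\end{proof}

Let $E_{s,a}$ be the class of the fundamental (one-column) module with highest monomial $C_{s,a}$, so that $E_{k,a}=D_a$. By Lemma \ref{restriction} and triangularity, the Grothendieck ring of polynomial modules is the polynomial ring in the $E_{s,a}$, and $\chi$ is an injective ring homomorphism. We identify classes with characters and set
\[
\tR=\Z[E_{s,a},D_a^{\pm1}: 1\le s<k,\ a\in\Z/l\Z],\qquad\text{so that}\quad R=\tR/(D_a-1).
\]
The ring $\tR$ is factorial and graded by content. It has a homogeneous basis $\cB$, consisting of the simple classes multiplied by Laurent monomials in the $D_a$. We lift $\lambda_s$ to the $s$-th elementary symmetric polynomial in the $\Theta_i$. In particular $\lambda_k=\prod_aD_a$ is a unit. Put $\tZ=\cZ[\lambda_k^{\pm1}]$.

The duals of $V_a$ are fundamental modules tensored with some $D_b^{-1}$. So every polynomial module $M$ has a twisted dual $M^\vee$ which is polynomial, with an evaluation map from $M\otimes M^\vee$ to a one-dimensional module. If $M$ is real, so is $M^\vee$.

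\subsection{$R$-matrices}

In the rest of this section all modules are polynomial and nonzero. We write $N(z)$ for the spectral shift of $N$.

Composing copies of $\check R$ gives an isomorphism $V_{\mathbf a}\otimes V_{\mathbf b}(z)\to V_{\mathbf b}(z)\otimes V_{\mathbf a}$ over $\C(z)$. Up to a scalar depending only on the two contents, it is a product of matrices $T(z\varepsilon^{2b_j})$ acting on $V_{\mathbf a}$. Its inverse is likewise a product of matrices $T(z^{-1}\varepsilon^{2a_i})$ acting on $V_{\mathbf b}$. It therefore passes to subquotients in both factors, and commutes with morphisms between them. We obtain natural isomorphisms
\[
\sR_{M,N}(z):M\otimes N(z)\to N(z)\otimes M,
\]
multiplicative in $M$ and in $N$, with $\sR_{N,M}(1/z)\sR_{M,N}(z)=1$.

Let $\Lambda(M,N)\in\Z$ be the order of the pole of $\sR_{M,N}(z)$ at $z=1$, negative in the case of a zero. The leading coefficient is a nonzero morphism $r_{M,N}:M\otimes N\to N\otimes M$. Put
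\[
\dd(M,N)=\Lambda(M,N)+\Lambda(N,M)\ge0.
\]
Then $r_{N,M}r_{M,N}$ equals $\pm1$ if $\dd(M,N)=0$, and $0$ otherwise. By naturality, $\Lambda$ does not increase when either argument is replaced by a subquotient.

We shall use the following consequence of rigidity \cite{KKKO1}. Let $N$ be simple, and let $X\subset M\otimes N$ and $Y\subset N\otimes M'$ be submodules, possibly zero. Then
\begin{equation}\label{rigid}
\begin{aligned}
X\otimes M'\subset M\otimes Y&\ \Longrightarrow\ X=0\ \text{ or }\ Y=N\otimes M',\\
M\otimes Y\subset X\otimes M'&\ \Longrightarrow\ Y=0\ \text{ or }\ X=M\otimes N.
\end{aligned}
\end{equation}
For the first implication, note that $N'=\{v\in N:v\otimes M'\subset Y\}$ is a submodule by duality, and that $X\subset M\otimes N'$. The second is symmetric.

The proof of the next proposition follows \cite{KKKO1,KKKO2}.

\begin{proposition}\label{heads}
The following statements hold, as do their mirror images, obtained by reversing all tensor products and the arguments of $\Lambda$.
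\begin{enumerate}
\item[(i)] If $M$ is simple, then $\Lambda(M,N_1\otimes N_2)=\Lambda(M,N_1)+\Lambda(M,N_2)$.
\item[(ii)] Let $M$ be real and $N$ simple. Then $M\otimes N$ has a simple head $H$, and $\Lambda(M,H)=\Lambda(M,N)$. Every composition factor $S$ of the radical satisfies $\Lambda(M,S)<\Lambda(M,N)$. The module $N$ is determined by $M$ and $H$.
\item[(iii)] In this situation, $M\otimes N$ is simple if and only if $\dd(M,N)=0$. Otherwise all its composition factors $S$ satisfy $\dd(M,S)<\dd(M,N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{rigid}, the composite $(1\otimes r_{M,N_2})(r_{M,N_1}\otimes1)$ is nonzero.

(ii) Since $M\otimes M$ is simple, $r_{M,M}$ is a scalar and $\Lambda(M,M)=0$. So $r_{M,M\otimes N}$ is proportional to $1\otimes r$, where $r=r_{M,N}$. For a submodule $X\subset M\otimes N$, naturality gives $M\otimes r(X)\subset X\otimes M$. By \eqref{rigid}, either $r(X)=0$ or $X=M\otimes N$. Thus $K=\ker r$ is the unique maximal submodule, and $H\cong\im r$.

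The map $1\otimes r$ kills $M\otimes K$, which gives the strict inequalities. By \eqref{rigid}, its image is not contained in $K\otimes M$, which gives $\Lambda(M,H)=\Lambda(M,N)$. Finally, the inclusion $H\subset N\otimes M$ shows that a fixed one-dimensional twist of $N$ is a quotient of $H\otimes M^\vee$. This module has a simple head, so $N$ is determined.

(iii) The module $M\otimes N$ is simple exactly when $r$ is invertible. This holds if $\dd(M,N)=0$. Conversely, if $r$ is invertible then $r_{N,M}r\ne0$, so $\dd(M,N)=0$.

Suppose that $\dd(M,N)>0$. Every composition factor $S$ satisfies $\Lambda(M,S)\le\Lambda(M,N)$ and $\Lambda(S,M)\le\Lambda(N,M)$. The first inequality is strict for the factors of $K$. The second is strict for $H$, by the mirror image of (ii), because $\im r\subset\ker r_{N,M}$.
\end{proof}

Define a skew-symmetric bilinear form on the group of Laurent monomials by
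\[
\langle X_{i,b},X_{i,a}\rangle=0,\qquad\langle X_{j,b},X_{i,a}\rangle=\delta_{a,b+1}-\delta_{a,b}\quad(j>i).
\]
It follows from the definition that
\begin{equation}\label{form}
\langle m,A_{i,a}^{-1}\rangle=\nu_{i,a}(m)-\nu_{i,a+1}(m),\qquad\langle m,\Theta_i\rangle=0.
\end{equation}
In particular, $\langle D_a,m\rangle$ depends only on the content of $m$ modulo $\delta$.

\begin{lemma}\label{lambda}
If $M\otimes N$ is simple, and $M,N$ have highest monomials $m,m'$, then $\Lambda(M,N)=\langle m,m'\rangle$.
\end{lemma}

\begin{proof}
Since $r_{M,N}$ is invertible, $\Lambda(M,N)$ is the order of the pole of the coefficient of $\sR_{M,N}(z)$ on the product of the highest weight vectors. We show that this order is $\langle m,m'\rangle$ for all simple $M,N$. By naturality the coefficient is multiplicative in $m$ and in $m'$. We may therefore take $m=C_{j,b}$ and $m'=C_{i,b'}$, and by skew-symmetry we may assume $i\le j$.

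Let $v$ be the highest weight vector of $M$, and let $p\le j$. For weight reasons, $\sR_{M,V_a}(z)$ sends $v\otimes v_p$ to a multiple of $v_p\otimes v$. The multiple does not depend on $p$, because $v$ is invariant under the subalgebra of type $\mathfrak{sl}_j$. For $p=1$, the eigenvalue of $T_{11}$ shows that it is $\prod\kappa(z\varepsilon^{2(a-c)})^{-1}$, the product being over the factors $X_{s,c}$ of $m$ with $s>1$. Its pole has order $\langle m,X_{1,a}\rangle$, which equals $\langle m,X_{p,a}\rangle$ by \eqref{form}. The highest weight vector of $N$ is represented by a tensor in $v_1,\dots,v_i$, so it remains to add these orders over the factors of $m'$.
\end{proof}

We extend $\Lambda$ and $\dd$ to $\cB$ by additivity in the $D_a$.

\section{The cluster structure on $K_0(\CZ)$ in type $A_{k-1}$}

For $j\ge1$ put $h_j=\lceil j/(l-1)\rceil$. Let $S_\mu\in\cZ$ be the polynomial that expresses the irreducible character of $\mathfrak{sl}_k$ of highest weight $\mu$ in terms of the fundamental characters.

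\begin{theorem}\label{main}
For all $k,l\ge2$ there is a ring isomorphism $\varphi:\mathcal U_{k,l}\to R$ such that
\[
\varphi(x_m)=\Big[L\Big(\prod_{j=1}^mY_{h_j,\,\varepsilon^{3-2j-h_j}}\Big)\Big],\qquad\varphi(\lambda_s)=[L(\mathbf Y_s)].
\]
It sends cluster monomials to classes of real simple modules, and cluster variables to classes of real prime simple modules. For every cluster monomial $x$ and every $\mu$, the element $\varphi(S_\mu x)$ is a simple class. In every cluster, the Laurent coefficients of every simple class are nonnegative integer combinations of the $S_\mu$.
\end{theorem}

\subsection{Laurent expansions of simple classes}

We work with seeds in $\tR$. These are defined as in Section \ref{gca}, with the following changes. The elements $x_j\in\tR$ are algebraically independent over $\cZ[D_a^{\pm1}]$. Each $\hy_j$ belongs to the group $\Gamma$ of Laurent monomials in the $x_i$ and the $D_a$. Each $P_j$ is $1+t$, $\sum_{s=0}^k\lambda_st^s$ or its reverse, where now $\lambda_k=\prod_aD_a$. Mutation is given by Definition \ref{mut}.

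When the $x_j$ lie in $\cB$, each element of $\Gamma$ has a highest monomial, and we use it to evaluate $\langle\ ,\ \rangle$.

\begin{definition}
A seed in $\tR$ is \emph{good} if
\begin{enumerate}
\item[(S1)] every monomial in $x_1,\dots,x_n$ lies in $\cB$;
\item[(S2)] $\tR\subset\cZ[\Gamma]$;
\item[(S3)] each $x_j$ is a prime element of $\tR$;
\item[(S4)] each $\theta_j$ is homogeneous, and divisible by $x_j$ in $\tR$;
\item[(S5)] $\langle x_i,\hy_j\rangle=-\delta_{ij}$ for all $i,j$.
\end{enumerate}
\end{definition}

In a good seed $\hy_j$ has content in $\Z\delta$. Hence, for $\gamma\in\Gamma$,
\begin{equation}\label{exponent}
-\langle\gamma,\hy_j\rangle\ \text{ is the exponent of }x_j\text{ in }\gamma.
\end{equation}

A \emph{term} is an element $\tau=s_\mu\gamma$, where $\gamma\in\Gamma$ and $\mu$ has fewer than $k$ parts. The terms form a $\Z$-basis of $\cZ[\Gamma]$. Put $\ell_j(\tau)=\langle x_j,\gamma\rangle$. By (S1) and \eqref{realfr}, a term with nonnegative exponents in the $x_i$ lies in $\cB$.

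\begin{lemma}\label{laurent}
Consider a good seed.
\begin{enumerate}
\item[(i)] Every $b\in\cB$ is a nonnegative combination of terms. Exactly one of them, $\tp(b)$, maximises all the $\ell_j$ simultaneously. It has coefficient $1$ and determines $b$. The same holds for minima, and $\dd(x_j,b)$ is the difference between the maximum and the minimum of $\ell_j$ on the terms of $b$.
\item[(ii)] Let $f=\gamma Q(\hy_p)$ be a homogeneous element of $\tR$, where $\gamma\in\Gamma$ and $Q\in\tZ[t]$ has degree at most $e$. Then every $b\in\cB$ occurring in $f$ equals $\gamma Q_b(\hy_p)$ for some $Q_b\in\tZ[t]$ of degree at most $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After a twist, $b$ is the class of a module. Take $M=\prod x_j^{N_j}$ with all $N_j$ large. Then the terms $M\tau$ of $Mb$ lie in $\cB$, so they are the composition factors of $M\otimes b$. This proves positivity.

Proposition \ref{heads}(i) and Lemma \ref{lambda} give
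\[
\ell_j(\tau)\le\Lambda(x_j,b),\qquad\Lambda(M,M\tau)=\sum_jN_j\ell_j(\tau),\qquad\Lambda(M,b)=\sum_jN_j\Lambda(x_j,b).
\]
By Proposition \ref{heads}(ii), equality holds for all $j$ for exactly one composition factor, the head, and the head determines $b$. The mirror argument gives the minima $-\Lambda(b,x_j)$.

(ii) Write $f=\sum c_bb$ with all $c_b\ne0$, and fix $j$. Among these $b$, choose one for which the pair $(\ell_j,\sum_i\ell_i)$, evaluated at $\tp(b)$, is lexicographically largest. By (i), $\tp(b)$ occurs in no other element of the sum, so it is a term of $f$. The same applies to minima. Hence, on the terms of each $b$, the values of $\ell_j$ lie between its extreme values on $f$. By (S5), every term $\tau$ of every $b$ satisfies
\begin{equation}\label{segment}
\ell_j(\tau)=\ell_j(\gamma)\quad(j\ne p),\qquad0\le\ell_p(\gamma)-\ell_p(\tau)\le e.
\end{equation}
It also has the same content as $\gamma$ modulo $\delta$.

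Consider the homomorphism $\Gamma/\lambda_k^\Z\to\Z^n\times(\Z^l/\Z\delta)$ given by the $\ell_j$ and the content. Its image contains $\Z^n\times0$ by (S5). The image projects onto the second factor, by (S2) applied to the $E_{1,a}$. Both groups are free of rank $n+l-1$, so the map is bijective. Thus \eqref{segment} gives $\tau\in\tZ\gamma\hy_p^s$ with $0\le s\le e$.
\end{proof}

\subsection{Mutation}

\begin{proposition}\label{mutation}
Every mutation of a good seed is good.
\end{proposition}

\begin{proof}
Fix a direction $p$. Write $P,d,\hy$ for $P_p,d_p,\hy_p$, and let $\ord$ be the $x_p$-adic valuation on $\Frac\tR$. Put $\rho=\ord P(\hy)$. By (S4), $\rho\ge1$.

We first show that $x_p$ divides no nonzero $c\in\tZ$. Suppose that it does; we may take $c$ homogeneous. By Lemma \ref{laurent}, applied to $c/x_p$, there is $b\in\cB$ with $x_pb=s_\mu$ for some $\mu$. Additivity of $\dd$ and \eqref{realfr} give
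\[
\dd(x_p,x_p^\vee)\le\dd(s_\mu,x_p^\vee)=0.
\]
So $x_p\otimes x_p^\vee$ is simple. Then $x_p$ is one-dimensional, hence a unit, contrary to (S3).

The polynomial $P$ is irreducible over $\Frac\tZ$, and its extreme coefficients are units. By B\'ezout's identity and the previous paragraph,
\begin{equation}\label{ord}
\ord Q(\hy)=\rho\cdot(\text{multiplicity of }P\text{ in }Q)\qquad(0\ne Q\in\tZ[t]).
\end{equation}

\emph{Proof of (S1).} We claim that if $f=\gamma P(\hy)^e$ lies in $\tR$, with $\gamma\in\Gamma$, $e\ge0$ and $\ord f<\rho$, then $f\in\cB$.

Write $f=\sum c_bb$. By Lemma \ref{laurent}(ii), $b=\gamma Q_b(\hy)$ with $\deg Q_b\le de$. Since $\ord b\ge0>\ord f-\rho$, formula \eqref{ord} shows that $P^e$ divides $Q_b$. Thus $b=q_bf$ with $q_b\in\tZ$. By Lemma \ref{laurent}(i), $q_b$ is a single term $s_\mu\lambda_k^i$. The $q_b$ are distinct, hence linearly independent, and $\sum c_bq_b=1$. So $f$ is one of the $b$, which proves the claim.

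If $\rho\ge2$, the claim applies to both $f=\theta_p/x_p^\rho$ and $x_pf$. This gives $\dd(x_p,f)=0$, whereas Lemma \ref{laurent}(i) gives $\dd(x_p,f)=d$. Therefore $\rho=1$ and $\ord x'_p=0$. The claim now applies to every monomial in the new cluster.

\emph{Proof of (S2).} Let $b\in\cB$, and let $M=\prod_{j\ne p}x_j^{N_j}$ with all $N_j$ large. Let $b'\in\cB$ occur in $Mb$. By positivity, $\tp(b')$ is a term of $Mb$.

If the exponent of $x_p$ in $\tp(b')$ is nonnegative, then $\tp(b')\in\cB$, and so $b'=\tp(b')$. If it is $-e<0$, then $\tp(b')=\tau\cdot\tp(x'_p)^e$, where the term $\tau$ is free of $x_p$ and has nonnegative exponents in the other $x_j$. The element $\tau(x'_p)^e$ lies in $\cB$, by (S1) for the new cluster and \eqref{realfr}. It has the same top term as $b'$, so it equals $b'$. In both cases $b'$ is a Laurent polynomial in the new cluster. Hence so is $b$.

\emph{Proof of (S3).} Let $x'_p=ff'$ in $\tR$. By (S2) for the new cluster, $f=\pm(x'_p)^e\gamma$ and $f'=\pm(x'_p)^{1-e}\gamma^{-1}$, with $\gamma\in\Gamma$ free of $x_p$. Since $\theta_p$ is not a unit of $\cZ[\Gamma]$, (S2) for the old cluster gives $e\in\{0,1\}$, say $e=0$. By (S3) for the old cluster, $\gamma$ has nonnegative exponents in the $x_j$. So it suffices to show that no $x_j$ with $j\ne p$ divides $x'_p$.

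If $\beta_{pj}\ne0$, this follows from
\begin{equation}\label{cong}
x_px'_p\equiv w_j\not\equiv0\pmod{x_j}.
\end{equation}
Suppose that $\beta_{pj}=0$ and $x'_p/x_j\in\tR$. We have proved (S2) for all neighbouring seeds, so $x'_px'_j/\theta_j$ is a Laurent polynomial in the cluster mutated at $j$. Hence $P_j(\hy_j)$ divides $P(\hy)$ in $\cZ[\Gamma]$. This is impossible, since $\ell_j$ is constant on the terms of the latter but not on those of the former.

\emph{Proof of (S4).} The condition is clear for the index $p$, and for $j$ with $\beta_{pj}=0$. For the other $j$ we have $\hy'_j=\hy_j\,(w_j/x_px'_p)^{\beta_{pj}}$. So $\hy'_j$ has the same content as $\hy_j$, and by \eqref{cong} the same residue modulo $x_j$. Thus $P_j(\hy'_j)$ is homogeneous and vanishes modulo the prime $x_j$.

\emph{Proof of (S5).} The highest monomial of $x'_p$ is that of one of its $d+1$ terms. These terms differ by powers of $\hy$ and by factors $\lambda_s$, and each has exponent $-1$ in $x_p$. With \eqref{form} and \eqref{exponent}, this gives all the required values except $\langle x'_p,\hy'_j\rangle$ for $\beta_{pj}\ne0$. In that case $\hy'_j$ does not involve $x_j$, so expanding the first argument gives
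\[
0=\langle\hy'_j,\hy'_j\rangle=-\beta_{pj}\langle x'_p,\hy'_j\rangle.\qedhere
\]
\end{proof}

\subsection{The initial seed}

Let $c_j=j+h_j-1$, which is the $j$-th positive integer not divisible by $l$. Consider the $l$-periodic band matrix
\[
\Phi_{p,c}=E_{c-p,\,1-c}\qquad(p,c\in\Z),
\]
where $E_{0,a}=1$ and $E_{s,a}=0$ for $s\notin[0,k]$. For $1\le m\le n+l-1$, let $x_m\in\tR$ be the minor of $\Phi$ with rows $0,\dots,m-1$ and columns $c_1,\dots,c_m$. Put $x_m=1$ for $m\le0$.

We have $\Phi=\Phi^{(1)}\cdots\Phi^{(k)}$, where $\Phi^{(i)}$ is bidiagonal with entries $\Phi^{(i)}_{p,p}=1$ and $\Phi^{(i)}_{p,p+1}=X_{i,-p}$. By the Lindstr\"om--Gessel--Viennot lemma, $x_m$ is the tableau sum of a labelled Young diagram with $m$ columns. The $j$-th column from the right has height $h_j$, top label $1-j$ and bottom label $1-c_j$. So $x_m$ is the class of a specialised evaluation module, with highest monomial
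\[
C_{(1)}\cdots C_{(m)},\qquad\text{where }C_{(j)}=C_{h_j,1-c_j}.
\]
For $m>n$ the additional columns have height $k$, so $x_m=x_n\prod_{j=n+1}^mD_{1-c_j}$.

We define $\hy_m$ for $m<n$ by \eqref{ym}, using these minors, and we put
\[
\hy_n=\frac{D_1\,x_{n-1}}{\lambda_k\,x_{n-l}}.
\]
With the polynomials of \eqref{ym} and \eqref{yn}, these data specialise to Definition \ref{seed} at $D_a=1$.

\begin{proposition}\label{initial}
These data form a good seed.
\end{proposition}

\begin{proof}
The monomials $C_{(1)},\dots,C_{(n)}$ are exactly the $C_{i,a}$ with $i<k$ and $a\ne1$. Hence the highest monomials of $x_1,\dots,x_n$, $\lambda_1,\dots,\lambda_{k-1}$ and the $D_a$ form a basis of the group of Laurent monomials. In particular these elements are algebraically independent.

\emph{Proof of (S1).} A monomial in the $x_m$ is the class of a module. It suffices to show that only one tuple of tableaux contributes a dominant monomial to it.

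Read the labels modulo $l$. In our diagrams every row ends with the label $0$, and every box labelled $1$ has a box below it. Take a tuple with a dominant monomial, and add the inequalities $\nu_{i,1}\ge0$ for $p\le i<k$. We find that there are at least as many boxes with label $1$ and entry $\ge p$ as boxes with label $0$ and entry $\ge p+1$. Moving down by one box injects the first set into the second, so it is a bijection.

Thus every box with label $0$ and entry $e>1$ lies just below an entry $e-1$. By induction on $i$, each $i$-th row ends with $i$, and so is filled with $i$. This determines the tuple.

\emph{Proof of (S2).} Let $b\in\cB$. By (S1), $\dd(x_i,x_j)=0$. So passing to a composition factor of $x_jb$ does not increase any $\dd(x_i,\cdot)$. By Proposition \ref{heads}(iii), it decreases $\dd(x_j,\cdot)$ if this number is positive. Hence, for a suitable monomial $M$, the product $Mb$ is a sum of elements $b'\in\cB$ with $\dd(x_j,b')=0$ for all $j$.

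For such $b'$ we have $M'b'\in\cB$ for every monomial $M'$ in the $x_j$. If the exponents of $M'$ are large, the highest monomial of $M'b'$ is that of a term $s_\mu\gamma$ with nonnegative exponents in the $x_j$. Here $\mu_i-\mu_{i+1}$ is the exponent of $C_{i,1}$. Both elements lie in $\cB$, so they are equal.

\emph{Proof of (S3).} We first show that $x_j$ does not divide $x_m$ for $1\le j<m\le n$. Let $F_m$ be $x_m$ divided by its highest monomial. It is a polynomial in the $A_{i,a}^{-1}$ with constant term $1$. Suppose that $x_m=x_jf$, so that $F_j$ divides $F_m$. Let $i=h_j$.

Assume that $h_{j+1}=i$. Put $t_a=A_{i,a}^{-1}$ and set all other variables to zero. Then $F_m$ becomes
\[
1+t_0+t_0t_{-1}+\dots+t_0t_{-1}\cdots t_{1-r},
\]
where $r\le l-1$ is the number of columns of height $i$. This polynomial is irreducible, being linear in $t_{1-r}$ with coprime coefficients. But $F_j$ becomes a shorter nonconstant sum of the same kind, a contradiction.

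Assume that $h_{j+1}=i+1$. Put $A_{i,a}^{-1}=s$ and $A_{i+1,a}^{-1}=t$ for all $a$, and set the other variables to zero. Modulo $(s^2,t^2)$ we have $F_j\equiv1+s+st$ and $F_m\equiv1+s+t+2st$, so $F_m/F_j\equiv1+t$. But the highest weight of $f$ is orthogonal to $\alpha_i$. So Weyl group invariance forces $t$ and $st$ to have the same coefficient, again a contradiction.

Now assume by induction that $x_1,\dots,x_{m-1}$ are prime, and let $x_m=ff'$. By (S2), $f$ and $f'$ lie in $\pm\Gamma$. Their highest monomials are dominant, with product $C_{(1)}\cdots C_{(m)}$. So one of them, say $f$, involves no $x_j$ with $j\ge m$. Its exponents in $x_1,\dots,x_{m-1}$ are nonnegative by induction, and they vanish by what we have just shown. So $f$ is a unit.

\emph{Proof of (S5).} For $m<n$, the highest monomial of $\hy_m$ is
\[
\frac{C_{(m-l+1)}\,C_{(m+l)}}{C_{(m)}\,C_{(m+1)}},
\]
where $C_{(j)}=1$ for $j\le0$. Write $C_{(m)}=C_{i,a}$ and use $X_{i,a}=C_{i,a}/C_{i-1,a+1}$. The quotient equals $A_{i,a-1}^{-1}$ if $h_{m+1}=i$. Otherwise $a=2$, and it equals $A_{i,1}^{-1}A_{i+1,0}^{-1}$. In the same way, $\hy_n$ has highest monomial $A_{k-1,1}^{-1}\Theta_k^{-1}$.

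In each case \eqref{form} shows that $\langle x_j,\hy_m\rangle$ is the exponent of $C_{(m+1)}$ minus that of $C_{(m)}$ in $C_{(1)}\cdots C_{(j)}$. This is $-\delta_{jm}$. The formulas also show that every $\theta_m$ is homogeneous. So \eqref{exponent} holds, and $\beta_{ij}=\langle\hy_i,\hy_j\rangle$ is skew-symmetric.

\emph{Proof of (S4) for $m<n$.} For a list $I$ of rows of $\Phi$, let $[I]$ be the minor on the columns $c_1,\dots,c_{|I|}$. Periodicity and unitriangularity give
\[
[0,\dots,s-1]=x_s,\qquad[1,\dots,s]=x_{s-l+1}.
\]
Use the rows $-l+1,\dots,-1$ to clear the entries of row $-l$ in the columns $-l+1,\dots,-1$. Multiply the result by $(-1)^{l-1}$ and call it row $*$. By periodicity, $[*,0,\dots,s-2]=x_{s+l-1}$.

Put $I=(0,\dots,m-2)$ and $J=(1,\dots,m-2)$. Two three-term Pl\"ucker relations read
\begin{align*}
x_m\,[*,I,m]&=x_{m+l-1}\,x_{m+1}+[I,m]\,x_{m+l},\\
x_{m-l}\,[I,m]&=x_{m-1}\,x_{m-l+1}+[J,m]\,x_m.
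\end{align*}
For $m=1$ the last summand is omitted. Eliminating $[I,m]$ shows that $x_m$ divides
\[
x_{m+1}x_{m+l-1}x_{m-l}+x_{m-1}x_{m-l+1}x_{m+l}.
\]
This element is $\theta_m$ times a unit and a power of $x_n$. By (S3), $x_m$ divides $\theta_m$.

\emph{Proof of (S4) for $m=n$.} The outer diagonals of $\Phi$ are units. So the solutions $(f_c)_{c\in\Z}$ of $\Phi f=0$ form a free module of rank $k$, and this remains true after any base change. Let $g$ be the shift $(gf)_c=f_{c+l}$. The factorisation of $\Phi$ shows that $g$ has eigenvalues $(-1)^l\Theta_i^{-1}$. Therefore
\begin{equation}\label{monodromy}
\det\big(1+(-1)^lt\,g^{-1}\big)=P_n(t).
\end{equation}

Work over the field $\Frac(\tR/(x_n))$, in which $x_j\ne0$ for $j<n$. The rows $0,\dots,n-1$ involve only the columns $0,\dots,(k-1)l$. Since $x_n=0$, some solution $f\ne0$ vanishes at $0,l,\dots,(k-1)l$. Since $x_{n-1}\ne0$, the solutions vanishing at $0,l,\dots,(k-2)l$ form a line. This line contains $f$ and $gf$, so $gf=\zeta f$ for a scalar $\zeta$.

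Apply Cramer's rule to the rows $0,\dots,n-2$ and the columns $c_1,\dots,c_n$. If $k=2$, include also the row $-1$ and the column $-1$. After scaling $f$, we get
\[
f_{c_n}=x_{n-1},\qquad f_{c_n-l}=(-1)^{l-1}x_{n-l}\prod_{a\ne1}D_a.
\]
Indeed, the minor omitting the column $c_n-l$ is block triangular, and its last $l-1$ columns contribute a triangular block with diagonal entries $D_a$, $a\ne1$. Hence $\zeta=(-1)^{l-1}\hy_n$, and \eqref{monodromy} gives $P_n(\hy_n)=0$. So $x_n$ divides $\theta_n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Propositions \ref{initial} and \ref{mutation}, every seed obtained from the initial one is good. Now set $D_a=1$. This sends $\cB$ onto the set of simple classes of $R$. The images of $x_1,\dots,x_n,\lambda_1,\dots,\lambda_{k-1}$ are the classes in the statement. They are algebraically independent, because their highest monomials are multiplicatively independent. We may therefore identify the images of our seeds with the seeds of $\mathcal U_{k,l}$. Then (S2) gives $R\subset\mathcal U_{k,l}\subset\Frac R$.

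For the reverse inclusion we argue as in \cite{GLS}. Fix a cluster. A factor of $x_j$ in $R$ is, up to sign, a Laurent monomial in this cluster. Its exponents are nonnegative, since it is also a Laurent polynomial in every neighbouring cluster. So all cluster variables are irreducible in the factorial ring $R$.

Let $f\in\mathcal U_{k,l}$. A prime dividing the denominator of $f$ must be some $\pm x_j$. It must also divide $x'_j\prod_{i\ne j}x_i$, which is impossible. Hence $R=\mathcal U_{k,l}$.

By (S1), cluster monomials and their squares are simple classes. Cluster variables are irreducible in $R$, so they are classes of prime modules. The last two assertions follow from \eqref{realfr} and Lemma \ref{laurent}(i). \qed

\section{Type $A_2$}

Gleitz's conjecture prescribes a different initial seed, so we compare it with ours.

\begin{corollary}\label{corA2}
For $k=3$, the seed in the conjecture of \cite[\S5.2]{G} is obtained from Definition \ref{seed} by mutating at $l,l+1,\dots,2l-2$, in this order. All its generalised cluster monomials are therefore classes of real simple modules.
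\end{corollary}

\begin{proof}
Put $a_r=x_r$ and $b_r=x_{l-1+r}$ for $0\le r\le l-1$. Denote the new variables by $w_1,\dots,w_{l-2},z$, and put $w_0=1$. By induction on $r$, Definition \ref{mut} gives the exchange relations
\[
b_rw_r=a_{l-1}a_r+b_{r+1}w_{r-1}\quad(1\le r\le l-2),\qquad b_{l-1}z=\sum_{s=0}^3\lambda_sa_{l-1}^sw_{l-2}^{3-s}.
\]
In the final seed we have
\begin{gather*}
\hy(a_r)=\frac{a_{r-1}w_r}{w_{r-1}a_{r+1}}\quad(r\le l-2),\qquad\hy(w_r)=\frac{w_{r-1}a_{r+1}}{a_rw_{r+1}}\quad(r\le l-3),\\
\hy(w_{l-2})=\frac{w_{l-3}a_{l-1}^2}{a_{l-2}z}\quad(l\ge3),\qquad\hy(a_{l-1})=\frac{a_{l-2}z}{w_{l-2}^2},\qquad\hy(z)=\frac{w_{l-2}}{a_{l-1}},
\end{gather*}
and the polynomial attached to $z$ is $t^3+\lambda_1t^2+\lambda_2t+1$. In the order $a_1,w_1,a_2,w_2,\dots,a_{l-1},z$, these are the exchange data of \cite{G}.

The terms of highest weight in the exchange relations are $b_{r+1}w_{r-1}$ and $\lambda_2a_{l-1}^2w_{l-2}$. Writing $Y_{i,s}$ for $Y_{i,\varepsilon^s}$, we find that the simple classes $a_r$, $w_r$ and $z$ have highest monomials
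\[
\prod_{j=1}^rY_{1,2-2j},\qquad\prod_{j=1}^rY_{2,1-2j},\qquad\prod_{j=1}^{l-1}Y_{1,2-2j}Y_{2,1-2j}.
\]
These are the modules listed in \cite{G}.
\end{proof}

Together with the theorem of \cite{ALL} that $R$ is the generalised cluster algebra itself when $k=3$, this completes the proof of Gleitz's conjecture.

\section{Types $D$ and $E$}\label{secDE}

In this section $\mathfrak g$ has type $D_r$ ($r\ge4$) or $E_r$, and $\cZ\subset R$ is the subring spanned by the Frobenius pullbacks $[L(\mathbf Y^\mu)]$.

\begin{theorem}\label{DE}
For every $l\ge2$, the field $\Frac R$ is not purely transcendental over $\Frac\cZ$. In particular, $R$ is neither a generalised cluster algebra nor an upper generalised cluster algebra over $\cZ$, even if frozen variables are allowed.
\end{theorem}

\begin{proof}
Let $G$ be the simply connected complex group of $\mathfrak g$, with opposite Borel subgroups $B=TN$ and $B^-$, Weyl group $W$ and weight lattice $P$. Let $e_i(t)\in N$ be the simple root subgroups and $\bar s_i$ the standard lifts of the simple reflections. Put $\bar c=\bar s_1\cdots\bar s_r$ and
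\[
\Sigma=\{e_1(t_1)\bar s_1\cdots e_r(t_r)\bar s_r\}\cong\C^r.
\]

\emph{A geometric model.} We use two results of \cite{FL}. First, every sequence $(g_s)_{s\in\Z}$ in $N\bar cN$ is brought into $\Sigma^\Z$ by a unique gauge transformation $g_s\mapsto n_sg_sn_{s+1}^{-1}$ with $n_s\in N$. Second, suppose that all $g_s$ lie in $B^-$. Then the coordinates of the resulting sequence are the fundamental $q$-characters, the principal minors $\Delta_{\varpi_i,\varpi_i}(g_s)$ being the variables $Y_{i,a}$.

By uniqueness, an $l$-periodic sequence has an $l$-periodic gauge transformation. Hence $R\otimes\C=\C[\Sigma^l]$. By Theorem \ref{steinberg}, $\cZ\otimes\C$ consists of the class functions of the product $g_1\cdots g_l$.

Let $(i_j)_{j\in\Z/rl\Z}$ be the cyclic word $(1,\dots,r)^l$, and let $X=\prod_jN\bar s_{i_j}N$. The conjugacy class of the product gives a map $X\to T/W$. Over $T/W$, the variety $X$ is birational to the product of $\Sigma^l$ and an affine space. So it suffices to show that the generic fibre $X_K$, where $K=\C(T/W)$, is not rational over $K$. Let $\bar X$ be the geometric generic fibre, which is smooth.

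\emph{A stratification.} Let $\widetilde X$ be the variety of points $(g_j)\in X$ together with flags $F_j\in G/B^-$ such that $F_{j-1}=g_jF_j$. The product of the $g_j$ fixes $F_0$, which defines an eigenvalue map $\widetilde X\to T$. Its generic fibre is $X_K\otimes_K\C(T)$.

We stratify $\widetilde X$, in the manner of Deodhar, by the elements $w_j\in W$ with $F_j\in Bw_jB^-/B^-$. Write $i=i_j$ and $g_j=e_i(t_j)\bar s_in_j$ with $n_j\in N$, so that
\[
n_jF_j=\bar s_i^{-1}e_i(-t_j)F_{j-1}.
\]
A computation in $SL_2$ gives the following alternatives.
\begin{itemize}
\item If $s_iw_{j-1}<w_{j-1}$, then $w_j=s_iw_{j-1}$ for every $t_j$.
\item Otherwise $w_j=s_iw_{j-1}$ for exactly one value $t_j^0$ of $t_j$, and $w_j=w_{j-1}$ whenever $\tau_j=t_j-t_j^0$ is nonzero.
\end{itemize}
Suppose that the cyclic sequence $(w_j)$ has $b$ ascents, and hence $b$ descents. Choose first the $F_j$, then the $t_j$, then the $n_j$. This shows that the stratum has codimension $b$, and is the product of an affine space and a torus with coordinates $\tau_j$, one for each stationary step. On the stratum, the eigenvalue map is a constant times $\prod(w_j^{-1}\alpha_{i_j}^\vee)(\tau_j)$, the product being over the stationary steps.

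If $b=0$, all $w_j$ equal $1$. If $b=1$, the ascent occurs at some position $j$, and the descent at the next occurrence of the letter $i=i_j$. Since $l\ge2$, every other letter occurs both inside and outside this interval. So the sequence equals $s_i$ inside and $1$ outside. Call this stratum $H_j$. Its cocharacters are $\alpha_{i'}^\vee$ and $s_i\alpha_{i'}^\vee$ for $i'\ne i$, and they generate the coroot lattice. Hence each $H_j$ gives exactly one prime divisor of $\bar X$. These are all the prime divisors in the complement of the open stratum.

\emph{Units and the Picard group.} Let $\mathcal L_i$ be the pullback under $F_0$ of the $i$-th fundamental line bundle on $G/B^-$. By equivariance, it is also the pullback under any $F_j$. The $N$-invariant section, evaluated at $F_j$, gives a section $Q_j$ of $\mathcal L_{i_j}$. The only divisor on which $Q_j$ vanishes is $H_j$.

Let $j^-$ be the previous occurrence of the letter $i_j$. Then $\tau_j=\pm Q_j/Q_{j^-}$. On the open set where $w_{j-1}=1$, the element $n_{j-1}$ is determined by $F_{j-1}$ and the remaining $t_p$ and $n_p$. This identifies the open set with an open subset of an affine space, on which $\tau_j$ is a coordinate. So $Q_j$ vanishes to order one on $H_j$, and
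\[
\operatorname{div}\tau_j=H_j-H_{j^-}.
\]

In $\bar X$, the open stratum is the product of an affine space and a torus. The character lattice of this torus is generated by the $\tau_j$, subject to the relations $\prod_{i_j=i}\tau_j=\text{const}$. Consequently $\bar X$ is irreducible and has no nonconstant units, and $\operatorname{Pic}\bar X$ is free on $\mathcal L_1,\dots,\mathcal L_r$. Diagonalising the product of the $g_j$ gives a $W$-equivariant map $X_K\otimes_K\C(T)\to G/T$ through which $F_0$ factors. Thus $\operatorname{Pic}\bar X\cong P$, with the Galois group of $K$ acting through $W$.

\emph{The obstruction.} We now follow \cite{CKPR}. Suppose that $X_K$ is rational, and choose a smooth compactification. Its geometric Picard group becomes a permutation Galois lattice after adding a permutation lattice. This group maps onto $P$. Since $\bar X$ has no nonconstant units, the kernel is the permutation lattice of boundary divisors. We obtain an exact sequence
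\[
0\longrightarrow\Pi_2\longrightarrow\Pi_1\longrightarrow P\longrightarrow0
\]
with $\Pi_1$ and $\Pi_2$ permutation lattices. Take invariants under the kernel of the map from the Galois group to $W$. The sequence stays exact, because $H^1$ vanishes on permutation lattices, and it becomes a sequence of $W$-lattices of the same form. By \cite{CKPR}, the weight lattice of an irreducible root system admits such a sequence only in types $A$, $C$ and $G_2$. This is a contradiction.
\end{proof}

\begin{thebibliography}{KKKO2}

\bibitem[ALL]{ALL} X.-J. An, J.-R. Li, Y.-F. Luo, \emph{Monoidal categorification of generalized cluster algebras and conjectures of Fraser and Gleitz}, arXiv:2606.16361.

\bibitem[CP]{CP} V. Chari, A. Pressley, \emph{Quantum affine algebras at roots of unity}, Represent. Theory 1 (1997).

\bibitem[CS]{CS} L. Chekhov, M. Shapiro, \emph{Teichm\"uller spaces of Riemann surfaces with orbifold points of arbitrary order and cluster variables}, Int. Math. Res. Not. (2014).

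\bibitem[CKPR]{CKPR} J.-L. Colliot-Th\'el\`ene, B. Kunyavski\u{\i}, V. L. Popov, Z. Reichstein, \emph{Is the function field of a reductive Lie algebra purely transcendental over the field of invariants for the adjoint action?}, Compos. Math. 147 (2011).

\bibitem[DF]{DF} J. Ding, I. Frenkel, \emph{Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}}(n))$}, Comm. Math. Phys. 156 (1993).

\bibitem[FL]{FL} L. Francone, B. Leclerc, \emph{An introduction to $(G,c)$-bands}, arXiv:2508.19066.

\bibitem[Fr]{Fr} C. Fraser, \emph{Cyclic symmetry loci in Grassmannians}, arXiv:2010.05972.

\bibitem[FM1]{FM1} E. Frenkel, E. Mukhin, \emph{The $q$-characters at roots of unity}, Adv. Math. 171 (2002).

\bibitem[FM2]{FM2} E. Frenkel, E. Mukhin, \emph{The Hopf algebra $\mathrm{Rep}\,U_q\widehat{\mathfrak{gl}}_\infty$}, Selecta Math. 8 (2002).

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. 18 (2013).

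\bibitem[GSV]{GSV} M. Gekhtman, M. Shapiro, A. Vainshtein, \emph{Periodic staircase matrices and generalized cluster structures}, Int. Math. Res. Not. (2022).

\bibitem[G]{G} A.-S. Gleitz, \emph{Quantum affine algebras at roots of unity and generalised cluster algebras}, arXiv:1410.2446.

\bibitem[HL]{HL} D. Hernandez, B. Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. 154 (2010).

\bibitem[KKKO1]{KKKO1} S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015).

\bibitem[KKKO2]{KKKO2} S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[KK]{KK} M. Kashiwara, M. Kim, \emph{Laurent phenomenon and simple modules of quiver Hecke algebras}, Compos. Math. 155 (2019).

\bibitem[Q]{Q} F. Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. 26 (2024).

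\end{thebibliography}

\end{document}
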